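\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ \ }
\newcommand{\qed}{~~\vrule height8pt width4pt depth0pt\medskip}
\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\T}{{\cal T}}
\newcommand{\R}{{\cal R}}
\newcommand{\HH}{{\cal H}}
\newcommand{\ii}{{\rm i}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Counting Hamilton cycles in tournaments\\ with one random determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wormald found the expected numbers of Hamilton cycles and paths in random
blow-ups of a regular tournament, and deduced that a large tournament can have
more than $2.85588$ times the average number of either. We give a short proof
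of these results. Both counts are written exactly as the expectation of a
determinant with a random diagonal, which is then estimated by Gaussian
concentration. The proof removes Wormald's nondegeneracy hypothesis, puts his
constants in closed form, and recovers the sharp lower bound
$\cosh 1/\cos 1=2.855957\ldots$ of Divoux and Wang.
\end{abstract}

\noindent{\small AMS Classifications: 05A16, 05C20, 05C30, 05C45, 60E15}

\section{Results}

For a tournament $T$, write $H(T)$ and $H'(T)$ for its numbers of directed
Hamilton cycles and paths. Over the tournaments on $N$ vertices, let $h(N)$ and
$h'(N)$ be their maxima. Their averages are
$$g(N)=2^{-N}(N-1)!,\qquad g'(N)=2^{1-N}N!.$$

Szele~\cite{S} observed that $h'(N)\ge g'(N)$, and Adler, Alon and
Ross~\cite{AAR} gained a factor $e-o(1)$. Upper bounds within a polynomial
factor were given by Alon~\cite{A} and by Friedgut and Kahn~\cite{FK}.
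Wormald~\cite{W} raised the factor in the lower bound to $2.85588$ for
infinitely many $N$. His proof adapts McKay's integral for the number of
regular tournaments~\cite{M}, applies the multivariate singularity analysis of
Pemantle and Wilson~\cite{PW}, and ends with a computer evaluation of a
Hessian. Divoux and Wang~\cite{DW} have since shown that $h(N)/g(N)$ and
$h'(N)/g'(N)$ both tend to $\cosh1/\cos1$. They count Hamilton cycles by
proving a uniform version of McCullagh's permanent estimate~\cite{Mc} and a
quantitative Sinkhorn scaling theorem, and combining these in an alternating
sum over principal submatrices.

Our aim is a simpler proof of Wormald's theorems. We start from an alternating
sum of the same kind, but do not estimate its terms. Wick's formula turns the
whole sum into the expectation of one determinant, and a single lemma evaluates
this expectation, for cycles and paths together. No permanent estimate, matrix
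scaling or asymptotic enumeration of tournaments is needed.

Let $\one$ and $J$ be the all-ones vector and matrix. Call a real $N\times N$
matrix $S$ {\em balanced} if
$$S^\top=-S,\qquad S\one=0,\qquad |S_{ij}|\le1\quad\mbox{for all }i,j.$$
Let $T_S$ be the random tournament in which, independently for each pair
$\{i,j\}$, the arc is $ij$ with probability $(1+S_{ij})/2$. A regular
tournament is $T_S$ for its own {\em sign matrix} $S$, which has $S_{ij}=1$ and
$S_{ji}=-1$ for each arc $ij$, and zero diagonal.

Let $\sigma_1,\ldots,\sigma_N$ be the singular values of $S/N$. The nonzero
eigenvalues of $S/N$ come in pairs $\pm\ii\sigma_j$, so the nonzero singular
values come in equal pairs. Hence
\begin{equation}\label{sigma}
\sum_j\sigma_j^2=\frac1{N^2}\sum_{i,j}S_{ij}^2\le1,\qquad
\max_j\sigma_j^2\le\frac12 .
\end{equation}
Define
\begin{equation}\label{rho}
\rho(S)=\prod_{j=1}^N\left(\frac{1+\sigma_j^2}{1-\sigma_j^2}\right)^{1/2}
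=\frac{\det(I+S/N)}{\det(I+\ii S/N)} .
\end{equation}
By~\eqref{sigma}, $1\le\rho(S)\le e^2$. For a regular tournament $T$ with sign
matrix $S$, we also write $\rho(T)$ for $\rho(S)$.

\begin{thm}\label{t:main}
As $N\to\infty$, uniformly over balanced $N\times N$ matrices $S$,
$$\ex H(T_S)\sim\rho(S)g(N),\qquad \ex H'(T_S)\sim\rho(S)g'(N).$$
\end{thm}

The ratio of determinants in~\eqref{rho}, and its role in counting Hamilton
cycles, are due to Divoux and Wang. What we offer is the proof.

Wormald's models are as follows. Fix a regular tournament $T^*$ on $d$
vertices. Replace its vertices by independent random $n$-vertex tournaments
$T_1,\ldots,T_d$, and direct all arcs from $T_i$ to $T_j$ whenever $ij$ is an
arc of $T^*$. The result is called $\T(T^*)$ if each $T_i$ is uniform among all
tournaments, and $\R(T^*)$ if each $T_i$ is uniform among regular tournaments.
It is called $\R_0(T^*)$ if each $T_i$ is formed as in~\cite{AAR}, by giving
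the triangles of a fixed triangle decomposition of $K_n$ independent uniform
cyclic orientations. In each model, $n\to\infty$ through the values for which
the model exists.

\begin{thm}\label{t:blow}
For every fixed regular tournament $T^*$ on $d\ge1$ vertices,
\begin{gather*}
\ex H(\T(T^*))\sim\rho(T^*)\,g(dn),\\
\ex H(\R(T^*))\sim\ex H(\R_0(T^*))\sim e^{1/d}\rho(T^*)\,g(dn).
\end{gather*}
The same holds with $H'$ and $g'$ in place of $H$ and $g$.
\end{thm}

In~\cite{W} the constant is expressed differently. Let $d\ge3$, let $A^*$ be
the adjacency matrix of $T^*$, and put
$$K(y_1,\ldots,y_d)=\det\bigl(I-(\tfrac12I+A^*)\diag(y_1,\ldots,y_d)\bigr).$$
Near $(2/d,\ldots,2/d)$, the equation $K=0$ defines an analytic function
$y_d=\varphi(y_1,\ldots,y_{d-1})$. Let $\HH$ be the determinant of the Hessian,
at $\theta=0$, of
$$\tilde f(\theta)=\log\varphi\bigl(\tfrac2de^{\ii\theta_1},\ldots,
\tfrac2de^{\ii\theta_{d-1}}\bigr).$$

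\begin{thm}\label{t:hess}
For every regular tournament $T^*$ on $d\ge3$ vertices, $\HH>0$ and
$\sqrt{d/\HH}=\rho(T^*)$.
\end{thm}

Theorems~\ref{t:blow} and~\ref{t:hess} together give Theorems~1, 4 and~5
of~\cite{W}, without the hypothesis $\HH\ne0$ made there. His intermediate
formula in terms of power series coefficients is not needed.

For odd $d$, let $R_d$ be the cyclic tournament on $\mathbb Z_d$, in which $ij$
is an arc when $j-i\in\{1,\ldots,(d-1)/2\}$.

\begin{thm}\label{t:cyclic}
For odd $d$,
$$\rho(R_d)=\frac{(d+1)^d+(d-1)^d}{(d+\ii)^d+(d-\ii)^d}.$$
Moreover, as $N\to\infty$ through all integers, both $h(N)/g(N)$ and
$h'(N)/g'(N)$ are at least $\cosh1/\cos1-o(1)$. In particular, both exceed
$2.85588$ for all large $N$.
\end{thm}

For $d=3,5,7,9$ the formula gives $2$, $\frac{44}{19}$, $\frac{3032}{1231}$ and
$\frac{437584}{171769}$, in agreement with the table in~\cite{W}.

\bigskip\noindent{\bf Notes on the method\ \ }
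The identity in Lemma~\ref{l:id} is a form of those of Goulden and
Jackson~\cite{GJ} and Liu~\cite{L}; see also~\cite{IO} for paths. Gaussian
vectors built from a singular value decomposition, and the accompanying Gamma
integral, are used for permanents in~\cite[Lemmas~3.3 and~3.4]{DW}. Our bound
on the tail of that integral is in the spirit of a permanent inequality of Han
and Niles-Weed~\cite{HN}. The comparison of $R_d$ with the transitive
tournament also appears in~\cite{DW}. The two steps that shorten the proof are
keeping the determinant inside the expectation, and bounding it in terms of the
distance to a set of typical points.

\bigskip\noindent{\bf Concluding Remarks\ \ }
The odd principal minors of a skew-symmetric matrix vanish, so~\eqref{rho}
shows that $\rho(T^*)$ is rational. Thus Theorem~\ref{t:hess} proves
Conjecture~6 of~\cite{W}, that $\HH\ne0$ and $d/\HH$ is the square of a
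rational. Theorems~\ref{t:blow} and~\ref{t:cyclic} give the limit in his
Conjecture~2. We do not prove the upper bound on $h(N)$, for which
see~\cite{DW}.

Since $\log\rho(S)\ge\sum_j\sigma_j^2$, every regular tournament on $N$
vertices has at least $(e-o(1))g(N)$ Hamilton cycles. A side remark in~\cite{W}
reports the smaller factor $1.63$. That figure comes from a circulant on
$\mathbb Z_9$ whose difference set contains both $4$ and $5=-4$, and this
circulant is not a tournament.

\section{Proofs}

A {\em standard complex Gaussian} has density $\pi^{-1}e^{-|z|^2}$. Besides the
inequalities of Hadamard and Hoeffding, we use two classical facts about a
vector $z$ of independent standard complex Gaussians.
\begin{itemize}
\item {\em Wick's formula} (see~\cite{J}). If $x_1,\ldots,x_k$ are linear forms
in $z$ and $y_1,\ldots,y_k$ are linear forms in $\bar z$, then
$\ex\prod_ix_iy_i=\per(\ex x_iy_j)_{i,j\le k}$.
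\item {\em Gaussian concentration} (\cite{B}; see also~\cite{Le}). If $G$ is
closed and $\pr(z\in G)\ge\frac12$, then the Euclidean distance $\delta$ from
$z$ to $G$ satisfies $\pr(\delta>s)\le e^{-s^2}$ for all $s\ge0$. (The real
coordinates of $z$ have variance $\frac12$.)
\end{itemize}
Until Theorem~\ref{t:main} is proved, $S$ is balanced, $N$ is large, and all
estimates are uniform in $S$. Write $[m]=\{1,\ldots,m\}$, and $M[U]$ for the
principal submatrix of $M$ indexed by $U$. Put
$$A=J+S,\qquad \Delta=\det(I-S/N)=\prod_j(1+\sigma_j^2)^{1/2}.$$

In the {\em path case}, set $m=N$ and $c_i=r_i=1$. In the {\em cycle case}, set
$m=N-1$, $c_i=A_{iN}$ and $r_i=A_{Ni}$. Define
$$W=\sum r_{i_1}A_{i_1i_2}\cdots A_{i_{m-1}i_m}c_{i_m},$$
where the sum is over all orderings $i_1,\ldots,i_m$ of $[m]$. Then $W$ equals
$2^{N-1}\ex H'(T_S)$ in the path case and $2^N\ex H(T_S)$ in the cycle case. So
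in both cases we must show that $W\sim\rho(S)\,m!$. Let $B$ be the $m\times m$
matrix with entries $B_{ij}=c_ir_j-A_{ij}$, and note that $|B_{ij}|\le4$.

\begin{lemma}\label{l:id}
We have
$$W=\sum_{U\subseteq[m]}\det B[U]\,\per A\bigl[[m]\setminus U\bigr]
\qquad\mbox{and}\qquad\det(I+B/N)=\Delta .$$
\end{lemma}

\pf{Proof}
Replace $c$ by $sc$, where $s$ is an indeterminate. Since $cr^\top$ has rank at
most one, the sum over $U$ has degree at most one in $s$. Each term in its
expansion is a permutation $\pi$ of $[m]$ whose cycles $\Gamma$ have each been
assigned to the permanent or to the determinant. The sum therefore equals
$$\sum_\pi\ \prod_{\Gamma}\Bigl(\,\prod_{ij\in\Gamma}A_{ij}
-\prod_{ij\in\Gamma}(A_{ij}-sc_ir_j)\Bigr).$$
Every bracket is divisible by $s$. So there is no constant term, and only
permutations with a single cycle contribute to the coefficient of $s$. They do
so by replacing one factor $A_{ij}$ by $c_ir_j$, which opens the cycle into a
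path from $j$ to $i$. Hence the sum is $sW$.

In the path case $B=-S$, and the second claim is immediate. For the cycle case,
note that $NI-A$ has zero row and column sums, and has determinant
$N^{N-1}\Delta$ on $\one^\perp$. So all its cofactors equal $N^{N-2}\Delta$.
Subtracting $N$ from its last diagonal entry makes that entry $-1$ and makes
the determinant $-N^{N-1}\Delta$. The Schur complement of this entry is $NI+B$,
so $\det(NI+B)=N^{N-1}\Delta$. \qed

Take a real singular value decomposition $S/N=\sum_j\sigma_ju_jv_j^\top$. For
$z\in\mathbb C^N$ define
$$\xi(z)=\sum_j\sqrt{\sigma_j}\,z_ju_j,\qquad
\eta(z)=\sum_j\sqrt{\sigma_j}\,\bar z_jv_j ,$$
and let $\zeta_1,\ldots,\zeta_{2N}$ be the coordinates of $\xi$ and $\eta$
together. The $u_j$ are orthonormal, as are the $v_j$, and both are orthogonal
to $\one$ when $\sigma_j>0$. Hence, for all $z,w\in\mathbb C^N$,
\begin{equation}\label{sums}
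\begin{gathered}
\sum_i\zeta_i(z)=0,\qquad \sum_i|\zeta_i(z)|^2=2\sum_j\sigma_j|z_j|^2,\\
\sum_i\zeta_i(z)\zeta_i(w)=2\re\sum_j\sigma_jz_jw_j .
\end{gathered}
\end{equation}
For $t>0$, put
$$p_i=(1+t\xi_i)(1+t\eta_i),\qquad
D_t(z)=\det\bigl(t^2B/N+\diag(p_1,\ldots,p_m)\bigr).$$

Now let $z_0,z_1,\ldots,z_N$ be independent standard complex Gaussians, and
$z=(z_1,\ldots,z_N)$. The variables $x_i=z_0+\sqrt N\xi_i$ and
$y_i=\bar z_0+\sqrt N\eta_i$ satisfy $\ex x_iy_j=A_{ij}$. By
Lemma~\ref{l:id} and Wick's formula,
$$W=\ex\sum_{U\subseteq[m]}\det B[U]\prod_{i\in[m]\setminus U}x_iy_i
=\ex\det\bigl(B+\diag(x_1y_1,\ldots,x_my_m)\bigr).$$
The variable $\tau=|z_0|^2$ has density $e^{-\tau}$. Given $z_0$, multiplying
$z$ by $z_0/|z_0|$ preserves its distribution, and turns $x_iy_i$ into
$\tau p_i$ with $t^2=N/\tau$. We obtain the exact formula
\begin{equation}\label{exact}
W=\int_0^\infty e^{-\tau}\tau^m\,\ex D_t\,d\tau,\qquad t=\sqrt{N/\tau}.
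\end{equation}

\begin{lemma}\label{l:det}
Uniformly for $0<t^2\le10/9$, we have $\ex|D_t|^{1.1}=O(1)$. If $t\to1$ as
$N\to\infty$, then $\ex D_t=\rho(S)+o(1)$.
\end{lemma}

\pf{Proof}
We use the expansion
\begin{equation}\label{expand}
D_t=\sum_{U\subseteq[m]}t^{2|U|}\det(B[U]/N)\prod_{i\in[m]\setminus U}p_i .
\end{equation}
By Hadamard's inequality,
\begin{equation}\label{had}
\sum_{|U|=k}|\det(B[U]/N)|\le\frac{(4\sqrt k)^k}{k!}.
\end{equation}
These bounds remain summable after multiplication by the $k$th power of any
constant.

\smallskip{\em Typical points.}
The covariance matrix $C=(\ex\xi_i\bar\xi_k)=\sum_j\sigma_ju_ju_j^\top$
satisfies $C^2=SS^\top/N^2$, so $\sum_kC_{ik}^2\le1/N$ for each $i$. In
particular $|C_{ik}|\le N^{-1/2}$, and each $\xi_i$ has variance at most
$N^{-1/2}$. For $\ell=3,4$, Wick's formula gives
$$\ex\Bigl|\sum_i\xi_i^\ell\Bigr|^2=\ell!\sum_{i,k}C_{ik}^\ell=O(N^{-1/2}).$$
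The same facts hold for $\eta$. Call $z$ {\em typical} if
$$\Bigl|\sum_i\zeta_i^3\Bigr|+\Bigl|\sum_i\zeta_i^4\Bigr|+\sum_i|\zeta_i|^5
\le N^{-1/5}.$$
The left side has expectation $O(N^{-1/4})$, so $z$ is typical with probability
$1-o(1)$. For typical $z$ we have $\max_i|\zeta_i|=o(1)$. Expanding
$\log(1+t\zeta_i)$ to fourth order and using~\eqref{sums} then gives
\begin{equation}\label{prod}
\prod_{i=1}^Np_i=(1+o(1))\,e^{-t^2q(z)},\qquad
\mbox{where }\ q(z)=\re\sum_j\sigma_jz_j^2 .
\end{equation}

\smallskip{\em The moment bound.}
Let $G$ be the closed set of typical $z$ for which
$$q(z)^2+\sum_j\sigma_j^2|z_j|^2+\sum_i|\zeta_i(z)|^4\le20 .$$
The left side has expectation at most $1+1+4$, so $\pr(z\in G)\ge\frac12$.
Fix $z\in G$ and any $w\in\mathbb C^N$. We shall bound $D_t(z+w)$. For
$i\le2N$, put
$$a_i=\frac{t\zeta_i(w)}{1+t\zeta_i(z)},\qquad
\mu_i=|1+t\zeta_i(z)|\exp\bigl(\re a_i+\tfrac12|a_i|^2\bigr).$$
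The exponential equals $e^{(s^2-1)/2}$ with $s=|1+a_i|$, and so is at least
$\max(s,e^{-1/2})$. Hence $\mu_i\ge|1+t\zeta_i(z+w)|$ and $\mu_i\ge\frac12$.
At the point $z+w$, the product in~\eqref{expand} therefore has modulus at most
$4^{|U|+1}\prod_{i\le2N}\mu_i$. By~\eqref{had}, and by~\eqref{prod} at the
point $z$,
$$|D_t(z+w)|=O(1)\prod_i\mu_i
=O(1)\exp\Bigl(\re\sum_ia_i+\frac12\sum_i|a_i|^2\Bigr).$$
By~\eqref{sums} and~\eqref{sigma},
$$\frac12\sum_i|a_i|^2\le(1+o(1))\,\frac{10}{9\sqrt2}\,|w|^2\le0.8|w|^2 .$$
By~\eqref{sums}, the Cauchy--Schwarz inequality and the definition of $G$,
\begin{align*}
\sum_ia_i&=t\sum_i\zeta_i(w)\bigl(1-t\zeta_i(z)+O(|\zeta_i(z)|^2)\bigr)\\
&=-2t^2\re\sum_j\sigma_jz_jw_j+O(|w|)\Bigl(\sum_i|\zeta_i(z)|^4\Bigr)^{1/2}
=O(|w|).
\end{align*}
Thus $|D_t|\le\exp(0.8\delta^2+O(\delta+1))$ at every point whose distance from
$G$ is $\delta$. Since $1.1\times0.8<1$, Gaussian concentration gives
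$\ex|D_t|^{1.1}=O(1)$.

\smallskip{\em The limit.}
Let $t\to1$. For typical $z$, all the $p_i$ tend to $1$ uniformly. Divide
\eqref{expand} by $\prod_{i\le N}p_i$. The term indexed by $U$ becomes
$(1+o(1))^{|U|+1}\det(B[U]/N)$, so by~\eqref{had} the quotient is
$\det(I+B/N)+o(1)$. Lemma~\ref{l:id} and~\eqref{prod} now show that
$$D_t=(\Delta+o(1))\,e^{-t^2q(z)}\qquad\mbox{for typical }z.$$
Each $\re z_j^2$ is the difference of the squares of two independent real
Gaussians of variance $\frac12$, so
$$\ex e^{-sq}=\prod_j(1-s^2\sigma_j^2)^{-1/2}\qquad(0\le s<\sqrt2).$$
By~\eqref{sigma}, it follows that $e^{-t^2q}$ is bounded in $L^{1.1}$, as $D_t$
is. By H\"older's inequality, atypical points contribute $o(1)$ to the
expectation of either. Hence
$$\ex D_t=\Delta\prod_j(1-t^4\sigma_j^2)^{-1/2}+o(1)=\rho(S)+o(1).\qed$$

\pf{Proof of Theorem~\ref{t:main}}
The probability density $e^{-\tau}\tau^m/m!$ has mean and variance $m+1$, so it
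gives mass $1-o(1)$ to the interval $|\tau-N|\le N^{2/3}$. By
Lemma~\ref{l:det}, the range $\tau\ge0.9N$ therefore contributes
$(\rho(S)+o(1))\,m!$ to~\eqref{exact}.

It remains to discard the range $\tau<\alpha N$, where $\alpha=0.9$. Put
$Y=4\sqrt N+\sum_j\sigma_j|z_j|^2$. By~\eqref{sums},
$$\sum_{i\le N}\tau|p_i|\le\frac\tau2\sum_{i\le2N}|1+t\zeta_i|^2
=N\tau+N\sum_j\sigma_j|z_j|^2 .$$
Hadamard's inequality, the AM--GM inequality and the bound $s\le e^{s-1}$ give,
in turn,
$$\tau^m|D_t|\le\prod_{i=1}^N\bigl(\tau|p_i|+4\sqrt N\bigr)\le(\tau+Y)^N
\le(\alpha N)^Ne^{(\tau+Y)/\alpha-N}.$$
So $e^{-\tau}\tau^m|D_t|\le(\alpha N)^Ne^{-\alpha N}e^{Y/\alpha}$ in this
range. By~\eqref{sigma} we have $\sigma_j/\alpha<0.8$ and
$\sum_j\sigma_j\le\sqrt N$, whence
$$\ex e^{Y/\alpha}=e^{4\sqrt N/\alpha}\prod_j(1-\sigma_j/\alpha)^{-1}
=e^{O(\sqrt N)} .$$
The contribution to~\eqref{exact} is thus at most
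$(\alpha e^{1-\alpha})^N(N/e)^Ne^{O(\sqrt N)}$ in modulus. This is $o(m!)$,
because $\alpha e^{1-\alpha}<1$. \qed

For the regular models we need only the following rough fact about the parts
$T_i$.

\begin{lemma}\label{l:norm}
In both $\R(T^*)$ and $\R_0(T^*)$, the sign matrix $S_i$ of $T_i$ has operator
norm $\|S_i\|=o(n)$ with probability $1-o(1)$.
\end{lemma}

\pf{Proof}
Let $M$ be the sign matrix of a tournament on $n$ vertices. Then
$$\|M\|^4\le{\rm trace}(M^4)=\sum_{a,b}M_{ab}\sum_{k,l}M_{bk}M_{kl}M_{la}
\le n^2\max_{x,y\in\{\pm1\}^n}|x^\top My| .$$
Suppose that the tournament is uniform among all tournaments, or is formed by
orienting triangles at random. For fixed $x$ and $y$, the quantity $x^\top My$
is a sum of at most $n^2/2$ independent terms, each with mean zero and modulus
at most $6$. Hoeffding's inequality and a union bound give, for each fixed
$\epsilon>0$,
$$\pr(\|M\|\ge\epsilon n)\le2\cdot4^ne^{-\epsilon^8n^2/36}.$$
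This settles $\R_0$. For $\R$, it now suffices to show that a uniform
tournament of odd order $n$ is regular with probability $e^{-o(n^2)}$.

Define the {\em imbalance} of a tournament to be $\sum_v|d^+(v)-(n-1)/2|$,
where $d^+$ denotes outdegree. Its mean is at most $n^{3/2}/2$, so at least
half of all tournaments have imbalance at most $n^{3/2}$. If the imbalance is
positive, choose $u$ and $v$ with $d^+(u)>(n-1)/2>d^+(v)$. There is a directed
path of length at most $2$ from $u$ to $v$, since otherwise $v$ would beat
every out-neighbour of $u$. Reversing this path lowers the imbalance by $2$.
So at least half of all tournaments are within $n^{3/2}$ arc reversals of a
regular one. At most $n^{2n^{3/2}}$ tournaments are this close to any given
one, so the probability of regularity is at least $\frac12n^{-2n^{3/2}}$. \qed

\pf{Proof of Theorem~\ref{t:blow}}
Let $S^*$ be the sign matrix of $T^*$, and put $N=dn$. The tournament $\T(T^*)$
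is $T_S$ for the balanced matrix $S=S^*\otimes J_n$. The nonzero singular
values of $S/N$ are those of $S^*/d$, so $\rho(S)=\rho(T^*)$ and
Theorem~\ref{t:main} applies.

In the other two models the tournament is always regular, with sign matrix
$S+S'$, where $S'$ is block diagonal with blocks $S_1,\ldots,S_d$. Since
$SS'=S'S=0$, we have $\rho(S+S')=\rho(T^*)\rho(S')$ by~\eqref{rho}. The
singular values $\sigma'_j$ of $S'/N$ satisfy
$$\sum_j(\sigma_j')^2=\frac{dn(n-1)}{N^2}\to\frac1d,$$
and their maximum tends to $0$ in probability by Lemma~\ref{l:norm}. Hence
$$\log\rho(S')=\sum_j\bigl((\sigma_j')^2+O((\sigma_j')^6)\bigr)\to\frac1d$$
in probability. Apply Theorem~\ref{t:main} to each outcome and take
expectations, using the fact that $\rho$ is bounded. \qed

\pf{Proof of Theorem~\ref{t:hess}}
Put $X=S^*/d$ and $Z=(I-X)^{-1}$, so that $Z\one=Z^\top\one=\one$. Substitute
$y_j=\frac2de^{\omega_j}$, and let $\Omega=\diag(\omega_1,\ldots,\omega_d)$.
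As $\frac12I+A^*=\frac12(J+S^*)$, for small $\omega$ we have
$$K=\det(e^\Omega)\,\det(e^{-\Omega}-X)\,
\Bigl(1-\frac1d\,\one^\top(e^{-\Omega}-X)^{-1}\one\Bigr),$$
and the first two factors are nonzero. With $F=I-e^{-\Omega}$, the inverse here
is $Z+ZFZ+ZFZFZ+\cdots$. So the equation $K=0$ reads
$$\sum_j\omega_j+\tfrac12\,\omega^\top M\omega+O(|\omega|^3)=0,$$
where
$$M=Z+Z^\top-I=(I+X^2)(I-X^2)^{-1}.$$
Let $P$ be the $d\times(d-1)$ matrix with columns $e_j-e_d$. Setting
$\omega_j=\ii\theta_j$ for $j<d$ and solving for $\omega_d$ gives
$$\tilde f(\theta)=\log\tfrac2d-\ii\sum_j\theta_j
+\tfrac12\,\theta^\top P^\top MP\,\theta+O(|\theta|^3).$$
The symmetric matrix $M$ fixes $\one$ and has determinant $\rho(T^*)^{-2}$, and
the columns of $P$ form a basis of $\one^\perp$. Therefore
$\HH=\det(P^\top P)\,\rho(T^*)^{-2}=d\,\rho(T^*)^{-2}$. \qed

\pf{Proof of Theorem~\ref{t:cyclic}}
Multiply the vertex labels of $R_d$ by $-2$ modulo $d$. Its sign matrix $S^*$
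then has $S^*_{ij}=(-1)^{i+j+1}$ for $0\le i<j<d$. So $-S^*$ is conjugate, by a
diagonal matrix of signs, to the skew-symmetric matrix with all entries $1$
above the diagonal. Every even principal submatrix of the latter has Pfaffian
$1$, by induction and expansion along the first row. Hence
$$\det(I+xS^*)=\sum_k\binom d{2k}x^{2k}=\frac{(1+x)^d+(1-x)^d}2 .$$
Taking $x=1/d$ and $x=\ii/d$ gives the formula for $\rho(R_d)$.

Given $N$, let $d$ be the odd member of $\{N-1,N\}$. Let $S$ be $S^*$, with a
zero row and column added if $N$ is even. Then $S$ is balanced, and
$$\rho(S)=\frac{(1+1/N)^d+(1-1/N)^d}{(1+\ii/N)^d+(1-\ii/N)^d}
\to\frac{\cosh1}{\cos1}.$$
Since $h(N)\ge\ex H(T_S)$ and $h'(N)\ge\ex H'(T_S)$, Theorem~\ref{t:main}
completes the proof. \qed

\end{document}
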